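\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}

\newcommand{\eps}{\epsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bvol}{\overline{\operatorname{vol}}}
\newcommand{\Haar}{\operatorname{Haar}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sep}{\operatorname{Sep}}
\newcommand{\dee}{\,\mathrm{d}}

\begin{document}
\title{Invariance of locally compact sofic entropy\\ by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
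\maketitle

\begin{abstract}
We give short proofs of L.~Bowen's theorems that sofic entropy for locally compact groups is invariant under uniform conjugacy and under measure conjugacy. Both follow from one comparison estimate, and the measure version holds for all continuous actions on Polish spaces. A short proof of the variational principle is included.
\end{abstract}

\tableofcontents

\section{Introduction}

To compute the entropy of a homeomorphism of a compact metric space, one counts the orbit segments of length $n$ that can be told apart at resolution $\eps$, takes the exponential growth rate in $n$, and lets $\eps$ tend to zero. Sofic entropy \cite{Bow10,KL11} replaces orbit segments by {\bf microstates}: almost equivariant maps from a finite approximation of the group into the space being acted on.

L.~Bowen \cite{Bow23} extended this construction to locally compact groups, building on Singh's thesis \cite{Sin16} and on the finite-volume approximations of \cite{BB22}. The definition involves a choice of pseudo-metric and, for measure entropy, a choice of topological model. The main work in \cite{Bow23} is to show that these choices do not matter. The purpose of this note is to do that work in a simpler way.

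\subsection{Results}

We prove the three main results of \cite{Bow23}: invariance of topological entropy (Theorem \ref{T:top}), invariance of measure entropy (Theorem \ref{T:measure}), and the variational principle (Theorem \ref{T:vp}). The actions are only assumed to be continuous, not uniformly continuous. For measure entropy the same is true of the pseudo-metrics.

Two hypotheses that are used in the proofs of \cite{Bow23} are made explicit here, because the statements are false without them. For topological entropy on a non-compact space, the pseudo-metric must be compared with the ambient metric in both directions (\S\ref{S:hyp}). For the variational principle, the volumes of the approximating spaces must tend to infinity, which is automatic for non-compact groups (Remark \ref{R:vol}).

\subsection{About the proofs}

The proof of topological invariance in \cite{Bow23} introduces a second entropy, based on equivariance on average, and identifies it with the first by a lemma on products of large subsets of the group. It then turns the pseudo-metric into a metric by integrating over the group, and shows that this preserves entropy. Measure invariance needs, in addition, a third entropy, based on microstates that are exactly measure-preserving. That step requires non-atomic volumes, so discrete groups are handled by quoting the countable theory. More recently, Liu \cite[Appendix A]{Liu26} obtained measure invariance for continuous compact models of non-discrete groups, by identifying the entropy with Singh's and using Singh's invariance theorem.

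Here there is no auxiliary entropy and no change of pseudo-metric. We compose every microstate with one Borel map $\Psi$ and integrate two pointwise inequalities, called (A) and (B) in Proposition \ref{P:compare}. In the topological case $\Psi$ is the conjugacy. In the measure case it is the conjugacy preceded by a retraction onto a compact set given by Lusin's Theorem.

The new difficulty for locally compact groups is that equivariance must be checked for uncountably many group elements $g$ at once. We meet it by treating $g$ as one more coordinate in a compactness argument. The resulting inequality (B) requires two points to lie in a good set but asks nothing of their translates, so we never have to intersect translates of that set.

Several ingredients come from the theory for countable groups. The two chains of triangle inequalities in Proposition \ref{P:compare} are those of Kerr and Li \cite[Lemma 2.3 and Proposition 2.4]{KL13}. The idea of using Lusin's Theorem to replace a measurable map by one that is Lipschitz, up to an additive error, on a large open set is taken from Austin \cite[\S4]{Aus16}, who works with shift spaces over compact alphabets. Hayes \cite{Hay18} treated Polish models by means of tightness, and strengthened the notion of a generating pseudo-metric for them; Definition \ref{D:ug} is a uniform version of his condition. The proof of Theorem \ref{T:vp} is the pigeonhole argument of \cite{KL11}, put in the finite-cover form familiar from large deviations.

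\subsection{Organization}

\begin{itemize}
\item \S\ref{S:sofic} recalls sofic approximations;
\item \S\ref{S:models} defines entropy and proves the comparison estimate;
\item \S\ref{S:top} applies it to topological entropy;
\item \S\ref{S:measure} applies it to measure entropy;
\item \S\ref{S:vp} proves the variational principle.
\end{itemize}

\section{Locally compact sofic groups}\label{S:sofic}

The material in this section is from \cite{BB22}, written for left actions. Fix a locally compact second countable (lcsc) group $G$ and a right Haar measure $\Haar$. The letter $U$ and its variants stand for pre-compact open neighborhoods of $1_G$.

\begin{defn}
A {\bf local $G$-space} is an lcsc space $M$ with a continuous map $(g,p)\mapsto g.p\in M$, defined on an open subset of $G\times M$, such that for each $p\in M$:
\begin{enumerate}
\item[(i)] $1_G.p=p$;
\item[(ii)] if $g.p$ is defined, then $g^{-1}.(g.p)$ is defined and equals $p$;
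\item[(iii)] $f.(g.p)=(fg).p$ whenever both sides are defined;
\item[(iv)] $k\mapsto k.p$ maps some open neighborhood of $1_G$ homeomorphically onto an open neighborhood of $p$.
\end{enumerate}
The {\bf canonical measure} $\vol$ is the Radon measure on $M$ that corresponds to $\Haar$ under every homeomorphism as in (iv). If $0<\vol(M)<\infty$, put $\bvol=\vol/\vol(M)$.
\end{defn}

\begin{defn}
Let $M[U]$ consist of the points $p$ such that (iv) holds with the neighborhood $U$, and both sides of (iii) are defined whenever $f,g,fg\in U$. A sequence $\Si=(M_i)$ of local $G$-spaces of finite positive volume is a {\bf sofic approximation} if, for every $U$,
$$\kappa_i(U):=\bvol(M_i\setminus M_i[U])\longrightarrow 0.$$
\end{defn}

Fix a sofic approximation $\Si$. To avoid partial maps, we set $g.p=p$ wherever $g.p$ was undefined. The next lemma expresses the invariance of volume proved in \cite{BB22}; we include the argument.

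\begin{lem}\label{L:vol}
If $g\in U$ and $u:M_i\to[0,1]$ is measurable, then
$$\left|\int u(g.p)\dee\bvol(p)-\int u(p)\dee\bvol(p)\right|\le\kappa_i(U).$$
\end{lem}

\begin{proof}
Let $D\supset M_i[U]$ be the open set on which $p\mapsto g.p$ was originally defined. By (ii), this map is a homeomorphism from $D$ onto an open set. For $p\in D$ and $k$ near $1_G$, (iii) gives $g.(k.p)=(gk).p=(gkg^{-1}).(g.p)$. So on $D$ the map multiplies volume by the constant $c(g)$ by which conjugation by $g$ multiplies $\Haar$. Hence $c(g)(1-\kappa_i(U))\le1$ for all $i$, and $c(g)\le 1$. This holds for all $g\in G$, and $c(g^{-1})=c(g)^{-1}$, so $c(g)=1$.

Thus $\int_D u(g.p)\dee\bvol(p)=\int_{g.D}u\dee\bvol$. The integrals over the complements of $D$ and $g.D$ both lie in $[0,\kappa_i(U)]$.
\end{proof}

\section{Pseudo-metrics, model spaces and a comparison estimate}\label{S:models}

From now on $G$ acts jointly continuously on Polish spaces $X$ and $Y$. These carry continuous pseudo-metrics $\rho$ and $\sigma$ respectively, with values in $[0,1]$. We write $\Prob(X)$ for the Borel probability measures on $X$, with the weak* topology defined by the bounded continuous functions.

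\subsection{Model spaces and entropy}

For measurable $\phi,\psi:M_i\to X$ and $g\in G$, put $(g\phi)(p)=g\phi(p)$, $(\phi\circ g)(p)=\phi(g.p)$ and
$$\rho^{M_i}(\phi,\psi)=\int\rho(\phi(p),\psi(p))\dee\bvol(p).$$
A set of maps is {\bf $\eps$-separated} if distinct members are at distance greater than $\eps$. Let $\sep_\eps(\cdot)$ be the supremum of the sizes of finite $\eps$-separated subsets.

\begin{defn}
For $\delta>0$ and open $\cO\subset\Prob(X)$, let $\Map(M_i,X,\rho:U,\delta,\cO)$ be the set of measurable $\phi:M_i\to X$ with
$$\phi_*\bvol\in\cO\qquad\text{and}\qquad\rho^{M_i}(g\phi,\phi\circ g)<\delta\quad\text{for all }g\in U.$$
We omit $\cO$ when it is all of $\Prob(X)$. For $A\subset\Prob(X)$ put
$$h^\eps_\Si(G,X,A,\rho)=\inf_{\cO\supset A}\inf_U\inf_{\delta>0}\limsup_{i\to\infty}\frac{\log\sep_\eps(\Map(M_i,X,\rho:U,\delta,\cO))}{\vol(M_i)},$$
with $\log0=-\infty$, and let $h_\Si(G,X,A,\rho)=\sup_{\eps>0}h^\eps_\Si(G,X,A,\rho)$. The case $A=\Prob(X)$ is the {\bf topological entropy} $h_\Si(G,X,\rho)$. The case $A=\{\mu\}$, with $\mu$ invariant, is the {\bf measure entropy} $h_\Si(G,X,\mu,\rho)$.
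\end{defn}

\begin{remark}
In \cite{Bow23}, the integrand of $\rho^{M_i}(g\phi,\phi\circ g)$ is taken to be $1$ where $g.p$ is undefined. For $g\in U$ this increases the integral by at most $\kappa_i(U)$. So for large $i$ our model space with tolerance $\delta$ lies between those of \cite{Bow23} with tolerances $\delta$ and $2\delta$, and the entropies are the same.
\end{remark}

\subsection{Generating pseudo-metrics}

We call $\rho$ {\bf generating} if $x\ne x'$ implies $\rho(fx,fx')>0$ for some $f\in G$.

\begin{notation}
A {\bf list} $E$ is a non-empty finite sequence in $G$, with repetitions allowed. Its length is $|E|$, and
$$\rho_E(x,x')=\sum_{f\in E}\rho(fx,fx'),$$
counted with multiplicity. In expressions such as $E\subset U$ and $EU$ we regard $E$ as a set.
\end{notation}

\begin{lem}\label{L:compact}
Let $\rho$ be generating and $Z$ a compact space. Suppose $a,b:Z\to X$ and $u:Z\to[0,1]$ are continuous, and $u(z)=0$ whenever $a(z)=b(z)$. Then for each $\eta>0$ there is a list $E$ with
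$$u(z)<\eta+\rho_E(a(z),b(z))\qquad\text{for all }z\in Z.$$
\end{lem}

\begin{proof}
Consider one point $z$. If $a(z)=b(z)$, any list works at $z$. Otherwise choose $f$ with $\rho(fa(z),fb(z))>0$ and repeat it until the sum reaches $1$. A list that works at $z$ works on a neighborhood of $z$. Take a finite subcover and concatenate its lists.
\end{proof}

\subsection{The comparison estimate}

\begin{prop}\label{P:compare}
Let $E,F$ be lists, $U\supset F$, $\eps>0$ and $0<\eta\le\eps/(17|F|)$. Suppose a Borel map $\Psi:X\to Y$ and open sets $V,W\subset X$ satisfy
\begin{align}
\rho(x,x')&<\eps+\sigma_F(\Psi x,\Psi x')&&\text{for }x,x'\in V,\tag{A}\\
\sigma(g\Psi x,\Psi x')&<\eta+\rho_E(gx,x')&&\text{for }g\in U\text{ and }x,x'\in W.\tag{B}
\end{align}
Put $U'=U\cup EU$, $\delta'=\eta/|E|$ and
$$\cO'=\{\lambda\in\Prob(X):\lambda(V)>1-\eps,\ \lambda(W)>1-\eta\}.$$
Then for all large $i$, the map $\phi\mapsto\Psi\phi$ sends each $5\eps$-separated subset of
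$\Map(M_i,X,\rho:U',\delta',\cO')$ bijectively onto an $\eps/|F|$-separated subset of $\Map(M_i,Y,\sigma:U,8\eta)$.
\end{prop}

\begin{proof}
Take $i$ with $\kappa_i(U')\le\delta'$ and write $M=M_i$. Let $\phi,\psi\in\Map(M,X,\rho:U',\delta',\cO')$.

\medskip
\noindent{\bf Claim 1}. $\sigma^M(g\Psi\phi,\Psi\phi\circ g)<8\eta$ for all $g\in U$.

For $f\in E$ we have $f,g,fg\in U'$. Consider the four functions of $p$
$$fg\phi(p),\qquad\phi((fg).p),\qquad\phi(f.(g.p)),\qquad f\phi(g.p).$$
The first two are at $\rho^M$-distance less than $\delta'$. The middle two agree on $M[U']$, so are at distance at most $\delta'$. By Lemma \ref{L:vol}, the last two are at distance at most $\rho^M(\phi\circ f,f\phi)+\delta'<2\delta'$. Summing over $f\in E$ gives $\rho_E^M(g\phi,\phi\circ g)<4\eta$.

By Lemma \ref{L:vol} again, $\phi(p)$ and $\phi(g.p)$ both lie in $W$ outside a set of measure at most $\eta+(\eta+\delta')\le3\eta$. Use $\sigma\le1$ on that set, and integrate (B) with $x=\phi(p)$, $x'=\phi(g.p)$ elsewhere. The total is less than $3\eta+\eta+4\eta$, as claimed.

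\medskip
\noindent{\bf Claim 2}. $\rho^M(\phi,\psi)\le4\eps+|F|\,\sigma^M(\Psi\phi,\Psi\psi)$.

For $f\in F$, Claim 1 (for $\phi$ and for $\psi$) and Lemma \ref{L:vol} give
$$\sigma^M(f\Psi\phi,f\Psi\psi)\le16\eta+\sigma^M(\Psi\phi\circ f,\Psi\psi\circ f)\le17\eta+\sigma^M(\Psi\phi,\Psi\psi).$$
Both $\phi(p)$ and $\psi(p)$ lie in $V$ outside a set of measure at most $2\eps$. So integrating (A) gives
$$\rho^M(\phi,\psi)\le3\eps+\sigma_F^M(\Psi\phi,\Psi\psi)\le3\eps+17\eta|F|+|F|\,\sigma^M(\Psi\phi,\Psi\psi).$$
This proves Claim 2, and the two claims prove the proposition.
\end{proof}

\section{Topological sofic entropy}\label{S:top}

In this section $X$ and $Y$ carry compatible metrics $d_X$ and $d_Y$. A {\bf uniform conjugacy} is an equivariant bijection $\Phi:X\to Y$ such that $\Phi$ and $\Phi^{-1}$ are uniformly continuous.

\begin{defn}\label{D:ug}
The pseudo-metric $\rho$ is
\begin{itemize}
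\item {\bf uniformly continuous} if for each $\eta>0$ there is $\delta>0$ such that $d_X(x,x')<\delta$ implies $\rho(x,x')<\eta$;
\item {\bf uniformly generating} if for each $\eta>0$ there are $\delta>0$ and a list $E$ such that $\rho_E(x,x')<\delta$ implies $d_X(x,x')<\eta$.
\end{itemize}
\end{defn}

On a compact space every continuous generating pseudo-metric has both properties. For the second, apply Lemma \ref{L:compact} to $u=\min(d_X,1)$ on $X\times X$.

\begin{thm}\label{T:top}
Suppose $\rho$ and $\sigma$ are uniformly continuous and uniformly generating. If the actions on $X$ and $Y$ are uniformly conjugate, then $h_\Si(G,X,\rho)=h_\Si(G,Y,\sigma)$.
\end{thm}

\subsection{Proof of Theorem \ref{T:top}}

\begin{proof}
Let $\Phi$ be a uniform conjugacy and $\eta>0$. Since $\rho$ is uniformly generating and $\Phi,\sigma$ are uniformly continuous, there are $E_0$ and $\delta$ such that $\rho_{E_0}(z,x')<\delta$ implies $\sigma(\Phi z,\Phi x')<\eta$. Let $E$ consist of $\lceil1/\delta\rceil$ copies of $E_0$. Because $\sigma\le1$,
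$$\sigma(\Phi z,\Phi x')<\eta+\rho_E(z,x')\qquad\text{for all }z,x'\in X.$$
With $z=gx$, this is (B) for $\Psi=\Phi$, $W=X$ and any $U$. Given $\eps>0$, the same argument for $\Phi^{-1}$ provides a list $F$ satisfying (A) with $V=X$.

Proposition \ref{P:compare} therefore applies to every $U\supset F$ and every small $\eta$, with $\cO'=\Prob(X)$. Hence
$$h_\Si^{5\eps}(G,X,\rho)\le h_\Si^{\eps/|F|}(G,Y,\sigma)\le h_\Si(G,Y,\sigma).$$
Let $\eps\searrow0$, and then exchange $X$ and $Y$.
\end{proof}

\subsection{The hypotheses on a non-compact space}\label{S:hyp}

Theorem 4.1 of \cite{Bow23} is stated for generating, uniformly continuous pseudo-metrics. The definition of uniform continuity printed in \cite[\S3.2]{Bow23} says that small $\rho$ forces small $d_X$, and the proofs there also use the usual implication, that small $d_X$ forces small $\rho$. The printed condition is the case $E=(1_G)$ of uniform generation. So Theorem \ref{T:top} contains the statement with both implications, as well as the whole compact case. With only one of the two implications the statement is false, as the next example shows.

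\begin{example}
Let $G$ be the free group on $a,b$, acting on the first coordinate of $X=G\times\{1,2,\dots\}$ by left multiplication. Let $\rho$ be the $\{0,1\}$-valued metric. For $x\ne x'$, let $\sigma(x,x')=1/n$ if both points lie in $G\times\{n\}$, and $\sigma(x,x')=1$ otherwise. Both metrics are complete and invariant, and induce the discrete topology. So the action is uniform in the sense of \cite{Bow23} for either one. If $d_X=\rho$, both metrics satisfy the usual implication. If $d_X=\sigma$, both satisfy the printed one.

The constant maps with values $(1_G,n)$, $n>1/\delta$, lie in $\Map(M_i,X,\sigma:U,\delta)$ and are at mutual distance $1$. Thus $h_\Si(G,X,\sigma)=+\infty$.

Now suppose $a,b\in U$, $\kappa_i(U)\le\delta$ and $\phi\in\Map(M_i,X,\rho:U,\delta)$. By Lemma \ref{L:vol}, the measure $\lambda=\phi_*\bvol$ satisfies $\lambda(s^{-1}B)\le\lambda(B)+2\delta$ for $s\in\{a,b\}$ and $B\subset X$. Let $B_t$ be the set of $(g,n)$ for which the reduced word $g$ begins with the letter $t$. Since $X=B_{s^{-1}}\cup s^{-1}B_s$, we get $\lambda(B_{s^{-1}})+\lambda(B_s)\ge1-2\delta$. The four sets $B_t$ are disjoint, so $\delta\ge1/4$. Thus $h_\Si(G,X,\rho)=-\infty$.
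\end{example}

\section{Measure sofic entropy}\label{S:measure}

Let $\mu\in\Prob(X)$ and $\nu\in\Prob(Y)$ be invariant. A {\bf measure conjugacy} is a Borel map $\Phi:X\to Y$ with $\Phi_*\mu=\nu$ that has a Borel inverse modulo null sets and satisfies $\Phi(gx)=g\Phi(x)$ for each $g$ and almost every $x$. This includes the everywhere-defined conjugacies of \cite{Bow23}, so the next theorem contains \cite[Theorem 6.1]{Bow23}.

\begin{thm}\label{T:measure}
Let $G$ act continuously on Polish spaces $X,Y$ with invariant probability measures $\mu,\nu$ and continuous generating pseudo-metrics $\rho,\sigma$ bounded by $1$. If the actions are measurably conjugate, then
$$h_\Si(G,X,\mu,\rho)=h_\Si(G,Y,\nu,\sigma).$$
\end{thm}

\subsection{Preliminaries on measures}

Fix a measure conjugacy $\Phi$. By Fubini's Theorem there is a conull Borel set $X_0$, on which $\Phi$ is injective, such that each $x\in X_0$ satisfies $\Phi(kx)=k\Phi(x)$ for almost every $k\in G$. If $x,gx\in X_0$, then $k\Phi(gx)=\Phi(kgx)=kg\Phi(x)$ for almost every $k$. Therefore
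\begin{equation}\label{E:equiv}
\Phi(gx)=g\Phi(x)\qquad\text{whenever }x,gx\in X_0.
\end{equation}

Call a compact set $K\subset X_0$ a {\bf Lusin set} if $\Phi|_K$ is continuous. A union of two Lusin sets is a Lusin set. We use two standard facts; see \cite[\S17]{Kec95}.
\begin{itemize}
\item (Lusin's Theorem.) There are Lusin sets of measure arbitrarily close to $1$.
\item (Portmanteau Theorem.) The sets $\{\lambda:\lambda(B)>t\}$, with $B$ open and $t$ real, are open and generate the weak* topology.
\end{itemize}

\subsection{Proof of Theorem \ref{T:measure}}

\begin{proof}
Fix $0<\eps<1$ and a Lusin set $L$ with $\mu(L)>1-\eps$. Since $\Phi$ is injective on $L$, Lemma \ref{L:compact} (for $\sigma$, with $Z=L\times L$) gives a list $F$ such that
\begin{equation}\label{E:F}
\rho(x,x')<\eps+\sigma_F(\Phi x,\Phi x')\qquad\text{for }x,x'\in L.
\end{equation}

With $F$ fixed, let $U\supset F$, $\delta>0$ and an open neighborhood $\cO$ of $\nu$ be arbitrary. Choose open sets $B_1,\dots,B_m\subset Y$ and $0<\eta\le\min\{\delta/8,\eps/(17|F|)\}$ such that $\cO$ contains every $\nu'$ with $\nu'(B_j)>\nu(B_j)-\eta$ for all $j$. Choose a Lusin set $K\supset L$ with $\mu(K)>1-\eta$.

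Fix a compatible metric $d$ on $X$ and a dense sequence in $K$. Put $r(x)=x$ for $x\in K$. For $x\notin K$, let $r(x)$ be the first term of the sequence at distance less than $2d(x,K)$ from $x$. Then $r:X\to K$ is Borel, and $d(r(x),z)\le3d(x,z)$ for all $x\in X$ and $z\in K$. So the Borel map
$$\Psi=\Phi\circ r:X\to Y$$
agrees with $\Phi$ on $K$ and, as a map on all of $X$, is continuous at every point of $K$.

\medskip
\noindent{\bf Claim 1}. (A) and (B) hold for some list $E$ and open sets $V\supset L$, $W\supset K$.

Inequality (A) holds on $L\times L$ by (\ref{E:F}). On the compact set $\overline U\times K\times K$, the function $(g,x,x')\mapsto\sigma(g\Psi x,\Psi x')$ is continuous, and by (\ref{E:equiv}) it vanishes where $gx=x'$. So Lemma \ref{L:compact} gives a list $E$ for which (B) holds on $\overline U\times K\times K$.

Both inequalities are strict and $\Psi$ is continuous at the points of $K$. They therefore hold on open neighborhoods of these compact products, in $X\times X$ and $G\times X\times X$ respectively. By the tube lemma, those neighborhoods contain $V\times V$ and $\overline U\times W\times W$ for some open $V\supset L$ and $W\supset K$. This proves the claim.

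\medskip
\noindent{\bf Claim 2}. There is an open neighborhood $\cO''$ of $\mu$ with $\Psi_*\cO''\subset\cO$.

Let $C_j$ be the interior of $\Psi^{-1}(B_j)$. Since $\Psi$ is continuous at the points of $K$, the set $C_j$ contains $K\cap\Phi^{-1}(B_j)$. Hence $\mu(C_j)>\nu(B_j)-\eta$, and we may take
$$\cO''=\{\lambda:\lambda(C_j)>\nu(B_j)-\eta\text{ for all }j\}.$$

Now let $U',\delta',\cO'$ be as in Proposition \ref{P:compare}. Then $\cO'\cap\cO''$ is an open neighborhood of $\mu$, and for all large $i$,
$$\sep_{5\eps}(\Map(M_i,X,\rho:U',\delta',\cO'\cap\cO''))\le\sep_{\eps/|F|}(\Map(M_i,Y,\sigma:U,\delta,\cO)).$$
Because $F$ was chosen before $U,\delta,\cO$, it follows that
$$h_\Si^{5\eps}(G,X,\mu,\rho)\le h_\Si^{\eps/|F|}(G,Y,\nu,\sigma)\le h_\Si(G,Y,\nu,\sigma).$$
Let $\eps\searrow0$, and then exchange $X$ and $Y$.
\end{proof}

\section{Variational Principle}\label{S:vp}

Let $X$ be compact and let $\rho$ be a compatible metric, scaled to be at most $1$. Write $\Prob_G(X)$ for the set of invariant measures. We prove the general form of the variational principle, \cite[Theorem 7.2]{Bow23}. That statement counts covers by sets of small diameter in place of separated sets, which gives the same limit as $\eps\searrow0$.

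\begin{thm}\label{T:vp}
Suppose $\vol(M_i)\to\infty$. For every closed $A\subset\Prob(X)$,
$$h_\Si(G,X,A,\rho)=\sup_{\mu\in A\cap\Prob_G(X)}h_\Si(G,X,\mu,\rho),$$
where $\sup\emptyset=-\infty$. In particular, topological entropy is the supremum of the measure entropies.
\end{thm}

\begin{proof}
The inequality $\ge$ holds by monotonicity in $A$. For the converse, fix $\eps>0$ and a real number $t$ greater than the right-hand side. We claim that each $\mu\in A$ admits $U_\mu$, $\delta_\mu$ and an open $\cO_\mu\ni\mu$ with
$$\sep_\eps(\Map(M_i,X,\rho:U_\mu,\delta_\mu,\cO_\mu))\le e^{t\vol(M_i)}\qquad\text{for all large }i.$$

If $\mu$ is invariant, this follows from the choice of $t$. Otherwise, since Lipschitz functions are dense in $C(X)$, there are $g\in G$, a $1$-Lipschitz $u:X\to[0,1]$ and $\delta_\mu>0$ such that $\mu$ lies in
$$\cO_\mu=\left\{\lambda:\left|\int\big(u(gx)-u(x)\big)\dee\lambda(x)\right|>2\delta_\mu\right\}.$$
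Choose $U_\mu\ni g$. By Lemma \ref{L:vol}, each $\phi\in\Map(M_i,X,\rho:U_\mu,\delta_\mu)$ satisfies
$$\left|\int\big(u(g\phi(p))-u(\phi(p))\big)\dee\bvol(p)\right|\le\delta_\mu+\kappa_i(U_\mu).$$
So $\Map(M_i,X,\rho:U_\mu,\delta_\mu,\cO_\mu)$ is empty for large $i$, and the claim holds.

Since $A$ is compact, it is covered by finitely many sets $\cO_{\mu_1},\dots,\cO_{\mu_n}$. Let $\cO$ be their union, $U=\bigcup_jU_{\mu_j}$ and $\delta=\min_j\delta_{\mu_j}$. Then $\Map(M_i,X,\rho:U,\delta,\cO)$ is covered by the $n$ corresponding model spaces. For large $i$, its $\eps$-separated subsets thus have at most $ne^{t\vol(M_i)}$ elements. As $\vol(M_i)\to\infty$, this gives $h^\eps_\Si(G,X,A,\rho)\le t$.
\end{proof}

\begin{remark}\label{R:vol}
If $M_i[U]$ is non-empty then $\vol(M_i)\ge\Haar(U)$. So $\vol(M_i)\to\infty$ whenever $G$ is non-compact, as is also noted in \cite{Liu26}. The proof in \cite{Bow23} uses this condition when it discards a constant factor, and for compact groups it cannot be omitted. For example, let $G$ be trivial, let each $M_i$ be one point of volume $1$, and let $X$ have two points. The topological entropy is $\log2$, while every measure entropy is $0$ or $-\infty$.
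\end{remark}

\appendix
\section{Notation index}

\begin{itemize}
\item $U$ is a pre-compact open neighborhood of the identity in $G$;
\item $\kappa_i(U)$ is the normalized volume of $M_i\setminus M_i[U]$;
\item $\rho,\sigma$ are the pseudo-metrics on $X,Y$, and a superscript $M$ denotes averaging over $M$;
\item $E,F$ are lists in $G$, and $\rho_E,\sigma_F$ are the corresponding sums of translates;
\item $\Phi$ is a conjugacy, and $\Psi$ is the map that is applied to microstates.
\end{itemize}

\begin{thebibliography}{Bow23}

\bibitem[Aus16]{Aus16}
Tim Austin.
\newblock Additivity properties of sofic entropy and measures on model spaces.
\newblock {\em Forum Math. Sigma}, 4:e25, 2016. arXiv:1510.02392.

\bibitem[BB22]{BB22}
Lewis Bowen and Peter Burton.
\newblock Locally compact sofic groups.
\newblock {\em Israel J. Math.}, 251(1):239--270, 2022.

\bibitem[Bow10]{Bow10}
Lewis Bowen.
\newblock Measure conjugacy invariants for actions of countable sofic groups.
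\newblock {\em J. Amer. Math. Soc.}, 23(1):217--245, 2010.

\bibitem[Bow23]{Bow23}
Lewis Bowen.
\newblock Locally compact sofic entropy theory.
\newblock arXiv:2311.02425. References are to the version of November 2023.

\bibitem[Hay18]{Hay18}
Ben Hayes.
\newblock Polish models and sofic entropy.
\newblock {\em J. Inst. Math. Jussieu}, 17(2):241--275, 2018. arXiv:1411.1510.

\bibitem[Kec95]{Kec95}
Alexander S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer, New York, 1995.

\bibitem[KL11]{KL11}
David Kerr and Hanfeng Li.
\newblock Entropy and the variational principle for actions of sofic groups.
\newblock {\em Invent. Math.}, 186(3):501--558, 2011.

\bibitem[KL13]{KL13}
David Kerr and Hanfeng Li.
\newblock Combinatorial independence and sofic entropy.
\newblock {\em Commun. Math. Stat.}, 1(2):213--257, 2013. arXiv:1208.2464.

\bibitem[Liu26]{Liu26}
Zhuowei Liu.
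\newblock Poisson actions of noncompact locally compact sofic groups have completely positive sofic entropy.
\newblock arXiv:2608.29599, 2026.

\bibitem[Sin16]{Sin16}
Sukhpreet Singh.
\newblock PhD thesis, University of Texas at Austin, 2016.
\newblock Cited as described in \cite{Bow23} and \cite{Liu26}.

\end{thebibliography}

\end{document}
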